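\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,array}
\usepackage[margin=30mm]{geometry}
\newcommand{\la}{\lambda}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\epsilon}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\chl}{\mathrm{chiefl}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\MM}{\mathrm{M}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{Short proofs on the depth and chain ratio of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The depth and the length of a finite group are the least and the greatest length of a maximal chain of subgroups. Burness, Liebeck and Shalev described the finite groups of depth $3$ and $4$, and showed that the length of a non-abelian simple group is at least $5/4$ times its depth. We give simpler proofs of these theorems. The description comes from one lemma on soluble maximal subgroups. The inequality comes from an induction through parabolic subgroups, which needs neither the ternary Goldbach theorem nor new machine computation.
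\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group. A chain $G=G_0>G_1>\cdots>G_t=1$ is \emph{unrefinable} if every term after the first is maximal in its predecessor. The largest possible $t$ is the \emph{length} $l(G)$, and the smallest is the \emph{depth} $\la(G)$. Their difference is the \emph{chain difference} $\cd(G)$, and $l(G)/\la(G)$ is the \emph{chain ratio}.

Iwasawa \cite{I} showed that $\cd(G)=0$ characterises supersoluble groups, and the simple groups with $\cd(G)=1$ were found in \cite{BWZ}. Kohler \cite{K} proved that the depth of a soluble group is its chief length $\chl(G)$. For insoluble groups, Shareshian and Woodroofe \cite{SW} obtained $\la(G)\ge\chl(G)+2$. Burness, Liebeck and Shalev studied the depth of simple groups in \cite{BLS1}, and that of arbitrary groups in \cite{BLS2}.

Here we reprove Theorems 1, 2 and 10 of \cite{BLS2} in full. The further classifications in that paper (quasisimple and almost simple groups of depth $4$, small length, chain difference $2$) are not treated. None of its results is assumed.

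\subsection{Main results on depth}

\begin{theorem}\label{t:3}
The finite groups of depth $3$ are the soluble groups of chief length $3$ and the non-abelian simple groups of depth $3$.
\end{theorem}

Let $S_1\le S$ and let $\phi:S_1\to\mathrm{Aut}(T)$ be a homomorphism. The \emph{twisted wreath product} $T\,\mathrm{twr}_\phi\,S$ is the split extension by $S$ of the group
\[
\{f:S\to T \;:\; f(sy)=f(s)^{\phi(y)}\text{ for all } s\in S,\ y\in S_1\}\cong T^{|S:S_1|},
\]
with action $f^x(s)=f(xs)$.

\begin{theorem}\label{t:4}
Every finite group $G$ of depth $4$ is of one of the following types, where $p$ is prime and $S,T$ are non-abelian simple groups:
\begin{itemize}
\item[(i)] soluble, with $\chl(G)=4$;
\item[(ii)] $T\times T$ or $T\times C_p$, with $\la(T)=3$;
\item[(iii)] an extension $(C_p)^k.T$, with $\la(T)=3$ and $T$ irreducible on $(C_p)^k$;
\item[(iv)] $T\,\mathrm{twr}_\phi\,S$, where $\la(S)=3$, $T$ is a proper section of $S$ and the image of $\phi$ contains $\mathrm{Inn}(T)$;
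\item[(v)] quasisimple, with $|Z(G)|=p$ and $\la(G/Z(G))=3$;
\item[(vi)] almost simple, with socle of index $1$ or $p$.
\end{itemize}
\end{theorem}

\begin{remark}
As in \cite{BLS2}, the simple groups of depth $3$ in these statements are named by quoting \cite[Theorem 1]{BLS1}. That theorem plays no other part in our arguments. Its list is:
\begin{itemize}
\item $A_p$, for primes $p\ne7,11,23$ with $(p-1)/2$ prime;
\item $\LL_2(q)$, where $q\ne9$ and one of $(q\pm1)/(2,q-1)$ is prime, or $q$ is a prime congruent to $\pm3,\pm13$ modulo $40$, or $q=3^k$ for an odd prime $k$;
\item $\LL_n^\e(q)$, where $n\ge3$ and $(q^n-\e)/((q-\e)(n,q-\e))$ are prime, other than $\LL_3(4)$, $\UU_3(3)$, $\UU_3(5)$ and $\UU_5(2)$;
\item ${}^2B_2(q)$ with $q-1$ prime, $\MM_{23}$ and $\mathbb{B}$.
\end{itemize}
The Monster $\mathbb M$ must now be added, since Dietrich, Lee, Pisani and Popiel \cite[Theorem 1.1]{DLPP} have shown that $59{:}29$ is one of its maximal subgroups.
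\end{remark}

The proofs in \cite{BLS2} use the theorems of Kohler and Shareshian--Woodroofe, the O'Nan--Scott theorem and an inductive estimate for groups $H^p.p$. They then run through the possible pairs of chief factors. We look instead at the intersection of a maximal subgroup with a minimal normal subgroup. Beyond textbook group theory, we need just one application of the Schreier conjecture.

\subsection{Main result on chain ratios}

\begin{theorem}\label{t:cr}
Every non-abelian finite simple group $G$ satisfies $l(G)/\la(G)\ge5/4$, or equivalently $l(G)\le5\,\cd(G)$. Equality holds precisely when $(l(G),\la(G))=(5,4)$.
\end{theorem}

In \cite{BLS2} this is deduced from the general depth bounds of \cite{BLS1}, which rest on the ternary Goldbach theorem and on the maximal subgroups of classical and exceptional groups. The many families of small rank that remain are treated separately, with help from {\sc Magma} and from the classifications of simple groups of small length and of chain difference one.

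We also use the classification of finite simple groups, but none of those results. The obstacle to an induction through parabolic subgroups is that the torus of a Levi factor can add about $\Om(q-1)$ steps to the chain, where $\Om$ counts prime factors with multiplicity. We choose the Levi factor to have a component $\SL_2$, whose excess of length over depth compensates for these steps up to a constant. The unipotent radical compensates for the constant.

Section \ref{s:prel} collects preliminary lemmas. Theorems \ref{t:3} and \ref{t:4} are proved in Section \ref{s:depth}, and Theorem \ref{t:cr} in Section \ref{s:ratio}. The last two sections are independent of each other.

\section{Preliminaries}\label{s:prel}

All groups are finite, and $R(G)$ is the soluble radical of $G$. The first lemma is known (see \cite[Lemma 2.1]{CST}, \cite[Lemma 5.2]{SW} and \cite{K}), and we include its short proof.

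\begin{lem}\label{l:basic}
Let $N\trianglelefteq G$.
\begin{itemize}
\item[(i)] $l(G)=l(N)+l(G/N)$ and $\la(G)\le\la(N)+\la(G/N)$.
\item[(ii)] If $N\ne1$ then $\la(G/N)<\la(G)$. Hence $\la(G)\ge\chl(G)$.
\item[(iii)] If $G$ is soluble then $\la(G)=\chl(G)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $A$ be maximal in $B\le G$. If $B\cap N\le A$, then $AN/N$ is maximal in $BN/N$. Otherwise $A\cap N<B\cap N$ and $AN=BN$. So the steps of an unrefinable chain of $G$ divide into those of an unrefinable chain of $G/N$ and those of a strictly descending chain from $N$ to $1$. This gives (ii) and $l(G)\le l(N)+l(G/N)$. Concatenating chains gives the rest of (i).

For (iii), let $G\ne1$. The Fitting subgroup $F$ is not contained in the Frattini subgroup, so $G=MF$ for some maximal subgroup $M$. As $F$ centralises every chief factor of $G$, the group $M$ acts irreducibly on each, and so covers or avoids it. It avoids at least one, whence $\chl(M)<\chl(G)$. Induction gives $\la(G)\le1+\la(M)\le\chl(G)$.
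\end{proof}

The next lemma is a small strengthening of \cite[Lemmas 3.1 and 3.2]{SW}, obtained by the same method.

\begin{lem}\label{l:key}
Suppose $R(G)=1$. If $M$ is a soluble maximal subgroup of $G$ and $N$ is a minimal normal subgroup, then $G=MN$ and $M\cap N$ is non-abelian.
\end{lem}

\begin{proof}
The group $N$ is perfect, so $N\not\le M$ and $G=MN$. Also $M\neq 1$, and $N_G(A)=M$ whenever $1\ne A\trianglelefteq M$. Suppose $D=M\cap N$ is abelian.

If $D\ne1$, let $A\ne1$ be a Sylow $p$-subgroup of $D$. Then $N_N(A)=D$, so $A$ is a Sylow subgroup of $N$ that is central in its normaliser. By Burnside's transfer theorem $N$ has a normal $p$-complement, which is impossible as $N$ is perfect.

If $D=1$, let $A$ be a minimal normal subgroup of $M$, say a $p$-group. Then $C_N(A)=1$, so $|N|\equiv1\pmod p$. Let $r$ be a prime dividing $|N|$. By coprime action \cite[8.2.3]{KS}, $N$ has an $A$-invariant Sylow $r$-subgroup $X$, unique up to conjugacy under $C_N(A)=1$. Thus $M$ normalises $X$ and $M<MX<G$, a contradiction.
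\end{proof}

For Theorem \ref{t:cr} we work with
\[
\delta(G)=4\,l(G)-5\,\la(G)=4\,\cd(G)-\la(G).
\]
Note that $\delta(A)=-\Om(|A|)$ for abelian $A$. Part (i) below is modelled on the corresponding inequality for $\cd$ in \cite[Lemma 1.3]{BWZ}.

\begin{lem}\label{l:delta}
\leavevmode
\begin{itemize}
\item[(i)] If $N\trianglelefteq G$, then $\delta(G)\ge\delta(N)+\delta(G/N)$.
\item[(ii)] If $M$ is maximal in $G$, then $\delta(G)\ge\delta(M)-1$.
\item[(iii)] $\delta(G/Z(G))\ge\delta(G)$.
\item[(iv)] Let $G=Q{:}L$ with $|Q|=p^m$, $p$ prime. If a chief series of $G$ through $Q$ has $c$ factors in $Q$, then $\delta(G)\ge\delta(L)+4m-5c$.
\end{itemize}
\end{lem}

\begin{proof}
Part (i) follows from Lemma \ref{l:basic}(i), and (ii) is clear. Factoring out a central subgroup of prime order lowers $l$ by $1$ and $\la$ by at least $1$, which gives (iii). In (iv), $Q$ centralises the $c$ factors, so $L$ is irreducible on each. Multiplying the series by $L$ shows that $\la(G)\le c+\la(L)$, while $l(G)=m+l(L)$.
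\end{proof}

\section{Depth}\label{s:depth}

By Lemma \ref{l:basic}(iii), only insoluble groups need to be considered.

\subsection{Proof of Theorem \ref{t:3}}

Let $d$ be the least depth of an insoluble group. The chain $A_5>A_4>C_3>1$ shows that $d\le3$. Take any insoluble $G$ of depth $d$, a maximal subgroup $M$ of depth $d-1$, and a minimal normal subgroup $N$. Then $M$ is soluble. So is every proper quotient of $G$, by Lemma \ref{l:basic}(ii), and therefore $R(G)=1$.

Put $D=M\cap N$. Lemma \ref{l:key} gives a normal series
\begin{equation}\label{e:series}
M\ge D>D'>1.
\end{equation}
Since $\chl(M)\le d-1\le2$, we must have $d=3$ and $M=D$. Hence $G=MN=N$ is simple. \qed

\subsection{Proof of Theorem \ref{t:4}}

Let $G$ be insoluble of depth $4$. Simple groups fall under (vi), so assume $G$ is not simple.

Suppose first that $G$ has an abelian minimal normal subgroup $N=(C_p)^k$. Then $G/N$ is insoluble of depth at most $3$, so it is simple of depth $3$ by the previous proof. This gives (iii). When $k=1$ the subgroup $N$ is central and $G=G'N$, so more precisely (ii) or (v) holds.

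Now let $R(G)=1$. Take a minimal normal subgroup $N=T_1\times\cdots\times T_k$, with the $T_i$ simple, and a maximal subgroup $M$ of depth $3$. If $k=1$ and $|G:N|$ is prime, then $C_G(N)\le R(G)=1$ and (vi) holds. Assume this is not so. By Theorem \ref{t:3} there are two cases.

\medskip\noindent\emph{Case 1: $M$ is soluble.}
Again we have \eqref{e:series}, now with $M/D\cong G/N\ne1$. As $\chl(M)=3$, this is a chief series of $M$. So $|G:N|$ is a prime $p$, whence $k=p$ and any $x\in M\setminus D$ permutes the $T_i$ cyclically.

Let $D_i$ be the projection of $D$ to $T_i$. The group $M\prod_i D_i$ is soluble, so it equals $M$. Hence $D=\prod_i D_i$ and $D/D'=\prod_i D_i/D_i'$. If $1\ne v\in D_1/D_1'$, then $vv^x\cdots v^{x^{p-1}}$ is nontrivial and is fixed by $M=D\langle x\rangle$. The chief factor $D/D'$ is therefore central in $M$. This is absurd, because $x$ moves $v$.

\medskip\noindent\emph{Case 2: $M=S$ is non-abelian simple.}
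If $S\le N$, then $N=S$ is simple of prime index, which we have excluded. So $S\cap N=1$ and $G=N{:}S$. Put $T=T_1$ and $S_1=N_S(T)$, and let $\phi:S_1\to\mathrm{Aut}(T)$ be the conjugation action, with image $A$. Identify $T$ with $\mathrm{Inn}(T)$.

We show that $T\le A$ by the argument familiar from the O'Nan--Scott theorem (cf.\ \cite{LPS}). No subgroup $1<X<T$ is $A$-invariant, since otherwise $S<\langle X,S\rangle<G$. So if $T\not\le A$, then $A\cap T=1$ and $A$ is maximal in the almost simple group $TA$. But then $A$ embeds in $\mathrm{Out}(T)$, which is soluble by the Schreier conjecture (a consequence of the classification). This contradicts Lemma \ref{l:key}.

If $k=1$, then $S$ is simple and $T\trianglelefteq\phi(S)$. So $S\cong\phi(S)=T$ and $G=N\times C_G(N)\cong T\times T$, as in (ii). If $k>1$, then $T$ is a section of $S_1<S$. Let $\pi:N\to T$ be the projection, and send $n\in N$ to the function $s\mapsto\pi(n^s)$. This homomorphism is $S$-equivariant and injective. Comparing orders, it maps $N$ onto the base group of $T\,\mathrm{twr}_\phi\,S$. Thus (iv) holds. \qed

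\section{Chain ratios}\label{s:ratio}

We must show that $\delta(G)>0$ for each non-abelian simple group $G$ with $(l(G),\la(G))\ne(5,4)$. Throughout, $q=p^f$ with $p$ prime. Maximal subgroups of individual groups are taken from \cite{Atlas,W}.

\subsection{The groups $\LL_2(q)$}

We need the following maximal subgroups of $\LL_2(q)$, $q\ge4$, from Dickson's list (see \cite[Tables 8.1, 8.2]{BHR}):
\begin{itemize}
\item the Borel subgroup $\mathbb F_q{:}C$, where $C$ is cyclic of order $(q-1)/(2,q-1)$;
\item one of $A_4$, $S_4$, $A_5$, if $f=1$;
\item $D_{q+1}$, if $q\ge11$ is odd;
\item for odd $q$, the groups $\LL_2(q^{1/s})$ with $s$ an odd prime dividing $f$, and $\mathrm{PGL}_2(q^{1/2})$ if $f$ is even.
\end{itemize}
The descent through subfields below is taken from \cite{BLS1}.

\begin{lem}\label{l:l2}
Theorem \ref{t:cr} holds for $T=\LL_2(q)$, $q\ge4$. Moreover, for every $q$,
\[
\delta(\SL_2(q))\ge\max\{-2,\ \Om(q-1)-5\}.
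\]
\end{lem}

\begin{proof}
Let $q\ge4$ and write $t=\Om(q-1)$, $\la=\la(T)$, $\kappa=\cd(T)$. The squares span $\mathbb F_q$, so $C$ is maximal in the Borel subgroup. Thus $\la\le2+\Om(|C|)$ and $l(T)\ge1+f+\Om(|C|)\ge f+t$. It follows that $\kappa\ge f-1$, that $t\le\la+\kappa-f$, and hence that
\begin{equation}\label{e:l2}
\delta(T)=4\kappa-\la,\qquad \delta(T)-t\ge3\kappa-2\la+f.
\end{equation}
We claim that one of the following holds:
\[
\text{(a) } \la\le4,\ \kappa\ge1;\qquad
\text{(b) } f=2,\ \la\le6,\ \kappa\ge2;\qquad
\text{(c) } f\ge3,\ \la\le2f.
\]
If $f=1$ we have (a), since $A_4$, $S_4$ and $A_5$ have depth at most $3$ and positive chain difference. If $p=2$ then $\la\le t+2\le f+1$, giving (a) or (c).

Let $p$ be odd and $f\ge2$. We descend to $\LL_2(p)$, of depth at most $4$, using one step for each odd prime factor of $f$ and two for each factor $2$. This gives $\la\le5$ for $f=3$, and $\la\le4+2\Om(f)\le2f$ for $f\ge4$, so (c) holds. For $f=2$ it gives $\la\le6$, and so (b) holds if $t\ge6$.

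Suppose $f=2$ and $t\le5$. If $p=3$ then $T\cong A_6>A_5$ gives (a). Otherwise $\frac{p-1}2\cdot\frac{p+1}2=6u$ with $u$ prime or $1$. So one factor divides $6$, and $p\le13$. Then $q+1\in\{26,50,122,170\}$, so $\la(D_{q+1})\le3$ and (a) holds. This proves the claim.

In each of (a)--(c), \eqref{e:l2} yields $\delta(T)\ge t-4$ and $\delta(T)\ge0$, with $\delta(T)=0$ only if $(\kappa,\la)=(1,4)$. Finally, $\delta(\SL_2(q))\ge\delta(T)-1$ for $q\ge4$, while $\delta(\SL_2(2))=-2$ and $\delta(\SL_2(3))=1$.
\end{proof}

For later use, note that $\LL_2(7)$ and $\LL_2(11)$ have maximal subgroups $7{:}3$ and $11{:}5$, and contain $S_4$ and $A_5$, respectively. So both have $\la\le3$, $l\ge5$ and $\delta\ge5$.

\subsection{Alternating and sporadic groups}

\begin{lem}\label{l:alt}
If $G$ is $A_n$ with $n\ge7$, a sporadic group or ${}^2F_4(2)'$, then $\delta(G)>0$.
\end{lem}

\begin{proof}
The unrefinable chain $A_n>A_{n-1}>\cdots>A_7>\LL_2(7)$ gives $\la(A_n)\le n-3$. The chain $A_{m+4}>(A_m\times A_4).2>A_m\times A_4$ gives $l(A_{m+4})\ge l(A_m)+5$ for $m\ge3$. As $A_3,A_4,A_5,A_6$ have length at least $1,3,4,5$, induction shows that $l(A_n)\ge1+\frac54(n-3)$. Hence $\delta(A_n)\ge4$.

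Table \ref{tab:spor} gives a maximal subgroup of each remaining group (see \cite{DLPP} for $\mathbb M$), and shows that $\la(G)\le6$, as was observed for the sporadic groups in \cite{BLS1}. If $2^7$ divides $|G|$, then $l(G)\ge8$ and $\delta(G)\ge2$. Otherwise $G$ is $\MM_{11}$, $\MM_{12}$ or $\mathrm J_1$, and $\delta(G)\ge\delta(\LL_2(11))-1\ge4$.
\end{proof}

\begin{table}[ht]
\[
\begin{array}{cl}\hline\hline
\la(G)\le & G>\text{maximal subgroup}\\ \hline
4 & \MM_{11},\MM_{12},\MM_{22},\mathrm J_1>\LL_2(11);\quad \MM_{24}>\LL_2(7);\quad \mathrm J_2>A_5;\quad \MM_{23}>23{:}11;\\
  & \mathrm J_4>43{:}14;\quad \mathrm{Ly}>67{:}22;\quad \mathrm{Fi}_{24}'>29{:}14;\quad \mathrm{Th}>31{:}15;\\
  & \mathbb B>47{:}23;\quad \mathbb M>59{:}29\\
5 & \mathrm J_3>\LL_2(19);\quad \mathrm{Fi}_{23}>\LL_2(23);\quad \mathrm{Ru}>\LL_2(29);\quad \mathrm{O'N}>\LL_2(31);\\
  & \mathrm{Suz}>A_7;\quad \mathrm{HS},\mathrm{McL}>\MM_{22};\quad \mathrm{Fi}_{22}>\MM_{12};\quad \mathrm{Co}_2,\mathrm{Co}_3>\MM_{23}\\
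6 & \mathrm{Co}_1>\mathrm{Co}_2;\quad \mathrm{HN}>\MM_{12}{:}2;\quad \mathrm{He},{}^2F_4(2)'>5^2{:}4A_4\\ \hline\hline
\end{array}
\]
\caption{The sporadic groups and the Tits group}\label{tab:spor}
\end{table}

\subsection{Groups of Lie type}

In this subsection $G$ is a quasisimple group of Lie type over $\mathbb F_q$, in its simply connected version, and $G\not\cong\SL_2(q)$. Standard facts about these groups may be found in \cite[Chapter 2]{GLS}. We show that $\delta(G)>0$, first setting aside the cases that the induction does not reach. Chief factors in unipotent radicals were counted in \cite{BLS2} to bound $\cd(\LL_3^\e(q))$, and the subgroup $\mathrm{SO}_3(q)$ was also used there.

\begin{lem}\label{l:borel}
If $p\le3$ and $f\ge2$, then $\delta(G)>0$.
\end{lem}

\begin{proof}
Let $B=U{:}H$ be a Borel subgroup and let $r$ be the twisted rank. Write $|U|=q^N$, $|H|=\prod_{i=1}^r(q^{a_i}-1)$ and $a=\sum_i a_i$. Outside the Suzuki and Ree groups, $a$ is the untwisted rank and $N\ge2a-1$ is the number of positive roots. For those groups $(N,a)$ is $(2,1)$, $(3,1)$ or $(12,2)$. In all cases $N\ge3a/2$. Also $\Om(|H|)+r\le2af$, because $q^{a_i}-1<2^{2a_if}$.

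The group $U$ has an $H$-invariant subnormal series whose factors are the root subgroups. These are Sylow $p$-subgroups of groups $\SL_2(q^j)$, $\SU_3(q)$, ${}^2B_2(q)$ or ${}^2G_2(q)$. As $q>3$, their layers, of orders $q^j$; $q^2,q$; $q,q$; and $q,q,q$ respectively, are irreducible under $H$. So a chief series of $B$ has at most $N$ factors in $U$. The parabolic subgroups provide an unrefinable chain of length $r$ from $G$ to $B$. Lemma \ref{l:delta} now gives
\[
\delta(G)\ge(4f-5)N-\Om(|H|)-r\ge\tfrac{3f}2\cdot\tfrac{3a}2-2af>0.\qedhere
\]
\end{proof}

\begin{lem}\label{l:small}
If $G$ is $\SL_3^\e(q)$, $G_2(3)$, $\Sp_d(2)$ or $F_4(2)$, then $\delta(G)>0$.
\end{lem}

\begin{proof}
Let $G=\SL_3^\e(q)$ with $q\ge5$ odd and $G\ne\SU_3(5)$, and put $T=\LL_2(q)$. Then $Z(G)\times\mathrm{SO}_3(q)\cong Z(G)\times T.2$ is maximal in $G$ \cite[Tables 8.3, 8.5]{BHR}, so $\la(G)\le\la(T)+3$. The subgroup $\mathrm{GL}_2^\e(q)$ gives $l(G)\ge l(T)+\Om(q-\e)+2\ge l(T)+4$. Hence $\delta(G)\ge\delta(T)+1>0$. Even $q\ge4$ is covered by Lemma \ref{l:borel}.

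We have seen that $\delta(\SL_3(2))=\delta(\LL_2(7))\ge5$. Lemma \ref{l:delta}(i),(ii), applied to the unrefinable chains
\[
G_2(3)>\UU_3(3){:}2>\UU_3(3)>\LL_2(7),\qquad \UU_3(5)>A_7>\LL_2(7),
\]
deals with $G_2(3)$, $\SU_3(3)=\UU_3(3)$ and $\SU_3(5)=3.\UU_3(5)$. The group $\SL_3(3)$ has $l\ge4$ and a maximal subgroup $13{:}3$, so it too has $\delta>0$.

For $d\ge6$, the parabolic subgroup $2^{d-1}{:}\Sp_{d-2}(2)$ of $\Sp_d(2)$ has two chief factors in its unipotent radical. So $\delta(\Sp_d(2))\ge\delta(\Sp_{d-2}(2))+4d-15$. As $\delta(\Sp_4(2))\ge\delta(A_6)-1\ge-1$, we get $\delta(\Sp_d(2))\ge8$. Finally, $\Sp_8(2)$ is maximal in $F_4(2)$.
\end{proof}

\begin{lem}\label{l:lie}
In all cases $\delta(G)>0$.
\end{lem}

\begin{proof}
We use induction on $|G|$. By Lemmas \ref{l:borel} and \ref{l:small}, we may assume that $G$ appears in Table \ref{tab:par}, that $p\ne2$ in types $B$, $C$, $F_4$, and that $p\ge5$ in type $G_2$.

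Let $P=Q{:}L$ be the maximal parabolic subgroup obtained by deleting the indicated nodes of the Dynkin diagram (Bourbaki labelling), and write $|Q|=q^n$. The Levi factor $L$ has a normal subgroup $X\times Y$ as in the table. Here $X=\SL_2(q^j)$, and the quotient is cyclic of order $q-1$ (or $q^2-1$, for $\SU_d(q)$ with $d\ge5$). This order divides $q^j-1$.

\begin{table}[ht]
\[
\begin{array}{llllcc}\hline\hline
G & \text{nodes} & X & Y & n & c\\ \hline
\Sp_4(q) & 2 & \SL_2(q) & 1 & 3 & 1\\
G_2(q) & 2 & \SL_2(q) & 1 & 5 & 2\\ \hline
\SL_d(q),\ d\ge4 & 2 & \SL_2(q) & \SL_{d-2}(q) & 2d-4 & 1\\
\SU_4(q) & 2 & \SL_2(q^2) & 1 & 4 & 1\\
\SU_d(q),\ d\ge5 & 2,\,d-2 & \SL_2(q^2) & \SU_{d-4}(q) & 4d-12 & 2\\
\Sp_d(q),\ d\ge6 & 2 & \SL_2(q) & \Sp_{d-4}(q) & 2d-5 & 2\\
\Spin^\e_d(q),\ d\ge7 & 2 & \SL_2(q) & \Spin^\e_{d-4}(q) & 2d-7 & 2\\
{}^3D_4(q) & 2 & \SL_2(q^3) & 1 & 9 & 2\\
F_4(q) & 2 & \SL_2(q) & \SL_3(q) & 20 & 3\\
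E_6(q) & 4 & \SL_2(q) & \SL_3(q)\times\SL_3(q) & 29 & 3\\
{}^2E_6(q) & 4 & \SL_2(q) & \SL_3(q^2) & 29 & 3\\
E_7(q) & 3 & \SL_2(q) & \SL_6(q) & 47 & 3\\
E_8(q) & 7 & \SL_2(q) & E_6(q) & 83 & 3\\ \hline\hline
\end{array}
\]
\caption{The parabolic subgroups used in the induction}\label{tab:par}
\end{table}

The \emph{level} of a positive root is the sum of its coefficients at the deleted nodes. Under our restrictions on $p$, the filtration of $Q$ by levels has factors that are chief factors of $P$; this is the case of a maximal parabolic subgroup in the theorem of Azad, Barry and Seitz \cite[Theorems 2 and 3]{ABS}. Their number $c$ is thus the level of the highest root. For example, in the classical groups with $c=2$, the subgroup $P$ stabilises a totally singular $2$-space $V$. The two factors are $V\otimes(V^\perp/V)$ and the hermitian, symmetric or alternating forms on $V$.

By Lemmas \ref{l:delta}(i) and \ref{l:l2},
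\[
\delta(L)\ge\delta(X)-\Om(q^j-1)+\delta(Y)\ge\delta(Y)-5,
\]
so Lemma \ref{l:delta}(ii),(iv) gives
\begin{equation}\label{e:main}
\delta(G)\ge4n-5c-6+\delta(Y).
\end{equation}
In the first two rows of the table, $4n-5c\ge7$ and $Y=1$, and we are done.

In all other rows $4n-5c\ge11$, and $Y$ is a direct product of at most two simply connected groups of Lie type. Each of these has $\delta\ge-2$. Indeed, this follows from Lemma \ref{l:l2} for a factor of type $\SL_2$, and by induction for any other quasisimple factor. The only further possibility is $\SU_3(2)=3^{1+2}{:}Q_8$, which has length $6$ and depth $5$. Hence $\delta(Y)\ge-4$, and \eqref{e:main} gives $\delta(G)\ge1$.
\end{proof}

\subsection{Proof of Theorem \ref{t:cr}}

Recall that $A_5\cong\LL_2(5)$, $A_6\cong\Sp_4(2)'\cong\LL_2(9)$, ${}^2G_2(3)'\cong\LL_2(8)$ and $G_2(2)'\cong\UU_3(3)$. So by the classification, a non-abelian simple group is either covered by Lemma \ref{l:l2} or \ref{l:alt}, or has the form $G/Z(G)$ with $G$ as in Lemma \ref{l:lie}. In the last case $\delta(G/Z(G))\ge\delta(G)>0$ by Lemma \ref{l:delta}(iii). Thus $\delta\ge0$ always, and $\delta=0$ forces length $5$ and depth $4$. Conversely, these values give the ratio $5/4$. \qed

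\end{document}
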